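\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of Equilibrium Existence\\ for Capacity Sharing in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a market in which agents form coalitions, each coalition shares one unit of capacity along a route, and capacity is priced edge by edge. Amin, Jaillet, Pulyassary and Wu proved that an equilibrium exists when the network is series-parallel and all agents have the same disutility of sharing. We give a short constructive proof of this theorem with no added assumption. Coalitions and utilities come from one maximum-weight matching of agents to seats. Edge prices come from splitting thresholds along the series-parallel decomposition. The only outside result used is the min-max theorem for weighted bipartite matching. The construction takes a number of operations polynomial in the numbers of agents and edges, and it also recovers the Vickrey--Clarke--Groves equilibrium. Finally, we show by an example that the theorem does not carry over to the multi-period model.
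\end{abstract}

\section{Introduction}

When road capacity is scarce, tolls affect both which routes travelers take and whether they ride together. Vehicles and riders are indivisible, so there may be no tolls that clear the market while leaving every group of travelers content. Amin, Jaillet, Pulyassary and Wu \cite{AJPW} showed that such tolls exist under two conditions: the network is series-parallel, and the disutility of sharing is the same for all agents.

The goal of this paper is a proof of their theorem (Theorem~\ref{thm:main}) that can be checked in a few minutes. The original proof shows that a linear program over all coalitions and routes has an integer optimum, and it has two long steps. The first reroutes a fractional optimum onto a greedy flow, using an induction with exchange and tie-breaking arguments. The second verifies a gross substitutes condition through more than a dozen cases and then applies the existence theorem of Kelso and Crawford \cite{KC}.

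We construct the prices directly. Once the agents' utilities are fixed, the most that any coalition would pay for a route is a convex non-increasing function of the route's time cost. This one function is all that the network needs to know about the agents, and each of the two conditions is then used once.

The series-parallel condition lets us turn any such function into edge prices (Lemma~\ref{lem:network}). Prices add, so it is enough to treat the functions $d\mapsto\max\{t-sd,0\}$. For these, the only work is to divide the number $t$ between two networks joined in series.

The homogeneity condition lets us treat a unit of route capacity as a vehicle with numbered seats, where seat $j$ is charged the increase in total disutility caused by a $j$th rider. Forming coalitions is then a bipartite matching problem (Lemma~\ref{lem:seats}).

The proof uses no fractional allocations, no gross substitutes theory and no results on network flows. It also yields a polynomial algorithm (Section~\ref{sec:compute}) and the Vickrey--Clarke--Groves (VCG) equilibrium of \cite{AJPW} (Section~\ref{sec:vcg}). Section~\ref{sec:ext} extends the theorem to nonlinear time costs and gives a counterexample to the multi-period extension stated in \cite{AJPW}.

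\medskip
\noindent\textbf{Literature review.}
The market model originates with Ostrovsky and Schwarz \cite{OS}. Amin, Jaillet and Wu \cite{AJW} proved a first version of the existence theorem by the method later used in \cite{AJPW}, and Lov\'en et al.\ \cite{Loven} build on the theorem. We know of no other proof. From \cite{AJW,AJPW} we keep the duality criterion for equilibrium and the plan of fixing the routes before forming the coalitions.

A second line of work concerns greedy flows in series-parallel networks. Our list of routes is the minimum-cost flow of Bein, Brucker and Tamir \cite{BBT}; see also Booth and Tarjan \cite{BT}. Hoffman \cite{Hoffman} and Bein, Brucker and Hoffman \cite{BBH} extended greedy optimality to more general path weights. Lemma~\ref{lem:network} is a statement of this kind in dual form, and we prove it from scratch. The prices for a single threshold solve the dual of the linear program that Ford and Fulkerson \cite{FF} used for maximal dynamic flows. Building convex functions from threshold functions goes back to Hardy, Littlewood and P\'olya \cite{HLP}.

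A third line concerns assignment markets. We use Egerv\'ary's theorem \cite{Egervary}, whose dual variables Shapley and Shubik \cite{SS} interpreted as equilibrium payoffs. Splitting a convex cost into unit increments is a standard device \cite[Chapter 14]{AMO}.

These tools are classical. Our contribution is to connect them through the convex willingness-to-pay function, which removes both long steps of the earlier proof.

\section{The static model}\label{sec:model}

We use the model of \cite{AJPW}. A directed network has one source, one sink and edge set $E$. Edge $e$ has a positive integer capacity $q_e$ and a time cost $d_e>0$. The set of source--sink routes is $R$, and $d_r=\sum_{e\in r}d_e$. The set $M$ of agents is finite, and the possible coalitions are $B=\{b\subseteq M:|b|\le A\}$. A \emph{trip} is a pair $(b,r)\in B\times R$. Its value to an agent $m\in b$ and its total value are
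\[
v_{m,r}(b)=\alpha_m-\beta_m d_r-\Delta\alpha_m(|b|)-\Delta\beta_m(|b|)\,d_r,
\qquad V_r(b)=\sum_{m\in b}v_{m,r}(b).
\]
Here $\alpha_m,\beta_m\ge0$. The sharing disutilities $\Delta\alpha_m$ and $\Delta\beta_m$ are functions on $\{1,\dots,A\}$ that vanish at $1$ and have non-negative, non-decreasing increments.

An \emph{allocation} $x$ is a set of trips with non-empty, pairwise disjoint coalitions, such that the number $n_e(x)$ of trips using each edge $e$ is at most $q_e$.\footnote{In \cite{AJPW} a trip may formally have an empty coalition. In equilibrium such a trip has price zero and can be deleted.} Its welfare is $S(x)=\sum_{(b,r)\in x}V_r(b)$. An agent in no trip is \emph{idle}. An \emph{outcome} $(x,p,\tau)$ consists of an allocation, payments $p\in\mathbb R^M$ and edge prices $\tau\in\mathbb R^E_{\ge0}$. The utility $u_m$ is the value of $m$'s trip to $m$ (zero if $m$ is idle) minus $p_m$. We write
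\[
u(b)=\sum_{m\in b}u_m,\qquad \tau(r)=\sum_{e\in r}\tau_e,\qquad q\cdot\tau=\sum_{e\in E}q_e\tau_e,\qquad y_+=\max\{y,0\}.
\]

\begin{definition}\label{def:eq}
An outcome $(x,p,\tau)$ is a \emph{market equilibrium} if the following hold.
\begin{enumerate}
\item \emph{Individual rationality:} $u_m\ge0$ for all $m\in M$.
\item \emph{Stability:}
\begin{equation}\label{eq:stable}
u(b)+\tau(r)\ge V_r(b)\qquad\text{for all }(b,r)\in B\times R.
\end{equation}
\item \emph{Budget balance:} $\sum_{m\in b}p_m=\tau(r)$ for all $(b,r)\in x$, and idle agents pay zero.
\item \emph{Market clearing:} $\tau_e=0$ whenever $n_e(x)<q_e$.
\end{enumerate}
\end{definition}

We recognize an equilibrium by the usual complementary slackness test, which is proved in Appendix~\ref{app:test}.

\begin{proposition}\label{prop:test}
Let $x$ be an allocation, and let $u\in\mathbb R^M_{\ge0}$ and $\tau\in\mathbb R^E_{\ge0}$ satisfy \eqref{eq:stable}. Then $S(x)\le u(M)+q\cdot\tau$. Equality holds if and only if, for some $p$, the outcome $(x,p,\tau)$ is a market equilibrium with utility vector $u$.
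\end{proposition}

\section{Existence and properties of equilibrium}

\subsection{The existence theorem}\label{sec:exist}

\begin{definition}
A network is \emph{series-parallel} if it is a single edge, or if it is obtained from two series-parallel networks by identifying the sink of the first with the source of the second (\emph{series composition}), or by identifying their sources and identifying their sinks (\emph{parallel composition}).
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{AJPW}}]\label{thm:main}
Suppose that the network is series-parallel and that sharing disutilities are homogeneous, that is, $\Delta\alpha_m=\Delta\alpha$ and $\Delta\beta_m=\Delta\beta$ for all $m\in M$. Then a market equilibrium exists.
\end{theorem}

A trip's value depends on its route only through the time cost. Thus $V_r(b)=V(b,d_r)$, where $V(b,\cdot)$ is affine and non-increasing, and $V(\emptyset,\cdot)=0$. Given $u\in\mathbb R^M_{\ge0}$, define the \emph{willingness to pay} for a route of time cost $d\ge0$ by
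\begin{equation}\label{eq:phi}
\phi_u(d)=\max_{b\in B}\,\{V(b,d)-u(b)\}.
\end{equation}
This is a maximum of non-increasing affine functions, one of which is zero. Hence $\phi_u$ is convex, non-increasing and non-negative. Stability says exactly that $\tau(r)\ge\phi_u(d_r)$ for every route $r$.

The proof has two steps. The two lemmas are proved in full in Appendix~\ref{app:main}.

\medskip
\noindent\underline{Step 1.} We give each series-parallel network a \emph{route list} $r_1,\dots,r_K$, in which repetitions are allowed.
\begin{itemize}
\item For a single edge $e$, list that edge $q_e$ times.
\item For a parallel composition, concatenate the two lists.
\item For a series composition, sort both lists by non-decreasing time cost. Join the $i$th route of the first to the $i$th route of the second, until the shorter list runs out.
\end{itemize}
By induction, each edge $e$ lies on at most $q_e$ listed routes. The list does not depend on the agents.

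\begin{lemma}\label{lem:network}
Let $r_1,\dots,r_K$ be the route list of a series-parallel network. For every convex non-increasing function $\phi:[0,\infty)\to[0,\infty)$, there is $\tau\in\mathbb R^E_{\ge0}$ such that
\begin{equation}\label{eq:prices}
\tau(r)\ge\phi(d_r)\quad\text{for all }r\in R,
\qquad\text{and}\qquad
q\cdot\tau=\sum_{i=1}^K\phi(d_{r_i}).
\end{equation}
\end{lemma}

\noindent\underline{Step 2.} We put one vehicle with $A$ seats on each listed route and match agents to seats. The matching gives the coalitions, and its dual gives the utilities.

\begin{lemma}\label{lem:seats}
Suppose that sharing disutilities are homogeneous. For any routes $r_1,\dots,r_K$, there are pairwise disjoint, possibly empty coalitions $b_1,\dots,b_K\in B$ and a vector $u\in\mathbb R^M_{\ge0}$ such that
\[
u(M)+\sum_{i=1}^K\phi_u(d_{r_i})\le\sum_{i=1}^K V_{r_i}(b_i).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
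Apply Lemma~\ref{lem:seats} to the route list. The trips $(b_i,r_i)$ with $b_i\ne\emptyset$ form an allocation $x$. Apply Lemma~\ref{lem:network} to $\phi_u$ to obtain $\tau$. Then $(u,\tau)$ satisfies \eqref{eq:stable}, and
\[
u(M)+q\cdot\tau=u(M)+\sum_{i=1}^K\phi_u(d_{r_i})\le S(x).
\]
By Proposition~\ref{prop:test}, equality holds and a market equilibrium exists.
\end{proof}

\subsection{Computing an equilibrium}\label{sec:compute}

In \cite{AJPW}, edge prices are found by the ellipsoid method in time polynomial in $|M|$ and $|R|$. The number of routes can be exponential in $|E|$. Our construction never enumerates them, which gives the following bound (Appendix~\ref{app:further}).

\begin{corollary}\label{cor:compute}
Under the hypotheses of Theorem~\ref{thm:main}, a market equilibrium can be computed with a number of arithmetic operations and comparisons that is polynomial in $|M|$ and $|E|$.
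\end{corollary}

\subsection{The VCG equilibrium}\label{sec:vcg}

Let $W(N)$ be the maximum welfare when only the agents in $N\subseteq M$ are present. The VCG mechanism selects a welfare-maximizing allocation and sets payments so that agent $m$ has utility $u^\dagger_m=W(M)-W(M\setminus\{m\})$. Choosing the agents' best dual solution in Step 2 recovers the second theorem of \cite{AJPW} (Appendix~\ref{app:further}).

\begin{theorem}[{\cite[Theorem 2]{AJPW}}]\label{thm:vcg}
Under the hypotheses of Theorem~\ref{thm:main}, there is a market equilibrium $(x,p^\dagger,\tau^\dagger)$ in which $x$ maximizes welfare and the utility vector is $u^\dagger$. Every market equilibrium, with utilities $u$ and prices $\tau$, satisfies $u\le u^\dagger$ and $q\cdot\tau\ge q\cdot\tau^\dagger$.
\end{theorem}

\section{Extensions of the static model}\label{sec:ext}

\subsection{Nonlinear time costs}

The proof of Theorem~\ref{thm:main} uses only two properties of the values. First, $V(b,\cdot)$ is convex and non-increasing on $[0,\infty)$ for each $b$. Second,
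\[
V(b,d)=\sum_{m\in b}a_m(d)-C(|b|,d),
\]
where $C(0,d)=0$ and $C(\cdot,d)$ has non-decreasing increments. The theorem therefore holds for all values with these properties. For example, $\alpha_m-\beta_md$ may be replaced by the discounted value $\alpha_m\exp(-\beta_md)$.

\subsection{Departure times}

In the multi-period model of \cite[Section 4.1]{AJPW}, a trip also has a departure time $z\in\{1,\dots,T\}$. Capacities and prices apply separately to each edge and entry time. Agent $m$ bears an extra cost $\ell_m((z+d_r-\theta_m)_+)$, where $\theta_m$ is a deadline and $\ell_m$ is any non-decreasing function with $\ell_m(0)=0$. It is stated there that Theorem~\ref{thm:main} remains true in this model. The next example shows that it does not, even without sharing.

\begin{example}
Parallel edges $e_1,e_2$ lead from the source to a middle node, and parallel edges $e_3,e_4$ lead from there to the sink. All capacities are $1$, with $d_{e_1}=d_{e_3}=1$ and $d_{e_2}=d_{e_4}=2$. Let $A=1$ and $T=5$. The five agents have the parameters in the table. Any lateness costs $10$, except that agent 2 bears only $4$ when at most two periods late. The table also gives the values of six route--departure pairs, with a dash for a negative value.
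\begin{center}
\begin{tabular}{cccccccc}
\toprule
& & $\gamma_1$ & $\gamma_2$ & $\gamma_3$ & $\gamma_4$ & $\gamma_5$ & $\gamma_6$\\
$m$ & $(\alpha_m,\beta_m,\theta_m)$ & $(e_1e_3,1)$ & $(e_1e_3,2)$ & $(e_2e_4,1)$ & $(e_2e_3,1)$ & $(e_1e_4,2)$ & $(e_1e_3,3)$\\
\midrule
1 & $(10,2,4)$ & 6 & 6 & -- & 4 & -- & --\\
2 & $(6,0,3)$ & 6 & 2 & 2 & 2 & 2 & 2\\
3 & $(4,0,4)$ & 4 & 4 & -- & 4 & -- & --\\
4, 5 & $(8,2,5)$ & 4 & 4 & 0 & 2 & 2 & 4\\
\bottomrule
\end{tabular}
\end{center}

We first show that every allocation has welfare at most $16$. Trips arriving after time 5 have negative value and can be ignored. Group the others by the time at which they reach the middle node.
\begin{itemize}
\item At time 2 there is at most one trip, since it must use $e_1$. Every agent weakly prefers $\gamma_1$ to the alternative.
\item At time 3 the options are $\gamma_2,\dots,\gamma_5$. The only compatible pairs are $\{\gamma_2,\gamma_3\}$ and $\{\gamma_4,\gamma_5\}$.
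\item At time 4 there is at most one trip, since it must use $e_3$. Every agent weakly prefers $\gamma_6$ to the alternative.
\end{itemize}
The options $\gamma_1,\gamma_4,\gamma_5,\gamma_6$ give at most $6+4+2+4=16$. With $\gamma_1,\gamma_2,\gamma_3,\gamma_6$, exceeding $16$ requires all four column maxima $6,6,2,4$, because the values are even. This would require agents 1 and 2 to fill three trips.

Now give weight $1$ to agent 5 on $\gamma_6$, and weight $\frac12$ to each of the pairs
\[
(1,\gamma_1),\quad(1,\gamma_2),\quad(2,\gamma_1),\quad(2,\gamma_3),\quad(3,\gamma_4),\quad(4,\gamma_5).
\]
Each agent, and each edge at each time, carries total weight at most $1$. The weighted value is $17$. Adding the stability inequalities with these weights shows that, in an equilibrium, total utility plus the sum of all edge prices is at least $17$. By budget balance and market clearing, this quantity equals the welfare, which is at most $16$. Hence no equilibrium exists. \hfill$\square$
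\end{example}

\appendix

\section{Proof of Proposition~\ref{prop:test}}\label{app:test}

Regrouping terms gives
\[
u(M)+q\cdot\tau-S(x)=\sum_{m\text{ idle}}u_m+\sum_{e\in E}\bigl(q_e-n_e(x)\bigr)\tau_e+\sum_{(b,r)\in x}\bigl(u(b)+\tau(r)-V_r(b)\bigr).
\]
Every term on the right is non-negative, which proves the inequality. In an equilibrium every term vanishes, by budget balance and market clearing.

Conversely, suppose that every term vanishes. Set $p_m=v_{m,r}(b)-u_m$ if $m\in b$ and $(b,r)\in x$, and set $p_m=0$ if $m$ is idle. The first sum shows that $u$ is the utility vector of $(x,p,\tau)$. The second gives market clearing, and the third gives budget balance. Individual rationality and stability hold by assumption. \qed

\section{Proofs for Section~\ref{sec:exist}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
We first treat the \emph{threshold functions} $\phi(d)=(t-sd)_+$ with $s,t\ge0$, by induction on the network. Since prices are non-negative, the first condition in \eqref{eq:prices} reduces to $\tau(r)\ge t-sd_r$.

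For a single edge $e$, take $\tau_e=(t-sd_e)_+$. For a parallel composition, price both parts using the same $s$ and $t$. Every route lies in one part, and both sides of the equality in \eqref{eq:prices} add over the parts.

For a series composition, let $y_1\le\dots\le y_{K_1}$ and $z_1\le\dots\le z_{K_2}$ be the time costs of the routes in the two lists, multiplied by $s$. Then $K=\min\{K_1,K_2\}$ and $sd_{r_i}=y_i+z_i$. Put $y_0=z_0=0$ and $y_{K_1+1}=z_{K_2+1}=\infty$. As $y_0+z_0=0$ and $y_{K+1}+z_{K+1}=\infty$, some $j\in\{0,\dots,K\}$ satisfies
\[
y_j+z_j\le t<y_{j+1}+z_{j+1}.
\]
We can therefore write $t=t_1+t_2$ with $y_j\le t_1\le y_{j+1}$ and $z_j\le t_2\le z_{j+1}$. By induction, price the first part using $(s,t_1)$ and the second using $(s,t_2)$. Any route $r$ consists of a route $r'$ of the first part and a route $r''$ of the second, so
\[
\tau(r)\ge(t_1-sd_{r'})+(t_2-sd_{r''})=t-sd_r.
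\]
By the choice of $j$, $t_1$ and $t_2$,
\[
q\cdot\tau=\sum_{i=1}^{K_1}(t_1-y_i)_++\sum_{i=1}^{K_2}(t_2-z_i)_+
=\sum_{i=1}^{j}(t-y_i-z_i)=\sum_{i=1}^{K}(t-sd_{r_i})_+.
\]
This completes the induction.

Now let $\phi$ be arbitrary. Let $0=\delta_0<\delta_1<\dots<\delta_n$ be the distinct numbers among $0,d_{r_1},\dots,d_{r_K}$. Let $\psi$ interpolate $\phi$ linearly between these points and be constant after $\delta_n$. Since $\phi$ is convex and non-increasing, we have $\psi\ge\phi$, and the slopes $-\sigma_k$ of $\psi$ on $[\delta_{k-1},\delta_k]$ satisfy $\sigma_1\ge\dots\ge\sigma_n\ge\sigma_{n+1}:=0$. Thus
\[
\psi(d)=\phi(\delta_n)+\sum_{k=1}^n(\sigma_k-\sigma_{k+1})(\delta_k-d)_+
\]
is a sum of $n+1$ threshold functions, the first of which has $s=0$. The sum of their price vectors satisfies \eqref{eq:prices} for $\psi$. It also satisfies \eqref{eq:prices} for $\phi$, because $\psi\ge\phi$ with equality at each $d_{r_i}$.
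\end{proof}

For Step 2 we use the min-max theorem for weighted bipartite matching.

\begin{lemma}[Egerv\'ary \cite{Egervary}; see {\cite[Theorem 17.1]{Schrijver}}]\label{lem:eg}
Let $M$ and $L$ be finite sets with real weights $w_{ml}$ for $m\in M$ and $l\in L$. Let $\nu$ be the maximum weight of a matching between $M$ and $L$, not necessarily perfect. Then there are $u\in\mathbb R^M_{\ge0}$ and $\pi\in\mathbb R^L_{\ge0}$ such that $u_m+\pi_l\ge w_{ml}$ for all $m,l$, and $\sum_m u_m+\sum_l\pi_l=\nu$.
\end{lemma}

The usual statement has non-negative weights. The form above follows by discarding the pairs of negative weight.

\begin{proof}[Proof of Lemma~\ref{lem:seats}]
Give each vehicle $i\in\{1,\dots,K\}$ the seats $(i,1),\dots,(i,A)$. Let $h_i(j)=\Delta\alpha(j)+\Delta\beta(j)d_{r_i}$ be each rider's disutility when vehicle $i$ has $j$ riders. Define seat charges by $c_{i1}=0$ and, for $j\ge2$,
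\[
c_{ij}=jh_i(j)-(j-1)h_i(j-1)=h_i(j)+(j-1)\bigl(h_i(j)-h_i(j-1)\bigr).
\]
Since $h_i(1)=0$ and $h_i$ has non-negative, non-decreasing increments, we have $c_{i1}\le\dots\le c_{iA}$ and $c_{i1}+\dots+c_{ij}=jh_i(j)$. Give agent $m$ in seat $(i,j)$ the weight $\alpha_m-\beta_md_{r_i}-c_{ij}$. Then:
\begin{itemize}
\item[$(*)$] If the members of $b$ occupy distinct seats of vehicle $i$, their total weight is at most $V_{r_i}(b)$. Equality holds if they occupy the first $|b|$ seats.
\end{itemize}

Take a maximum-weight matching of agents to seats, of weight $\nu$, and take $(u,\pi)$ from Lemma~\ref{lem:eg}. Let $b_i$ be the set of agents seated in vehicle $i$. These sets are disjoint and have size at most $A$. By the first part of $(*)$, $\nu\le\sum_iV_{r_i}(b_i)$.

Next, place any $b\in B$ in the first $|b|$ seats of vehicle $i$. The second part of $(*)$ and the inequalities of Lemma~\ref{lem:eg} give $V_{r_i}(b)\le u(b)+\sum_{j=1}^A\pi_{ij}$. Hence $\phi_u(d_{r_i})\le\sum_{j=1}^A\pi_{ij}$, and
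\begin{equation}\label{eq:chain}
u(M)+\sum_{i=1}^K\phi_u(d_{r_i})\le u(M)+\sum_{i,j}\pi_{ij}=\nu\le\sum_{i=1}^KV_{r_i}(b_i).
\end{equation}
This is the required inequality.
\end{proof}

\section{Proofs for Sections~\ref{sec:compute} and~\ref{sec:vcg}}\label{app:further}

\begin{proof}[Proof of Corollary~\ref{cor:compute}]
Replace $A$ by $\min\{A,|M|\}$ and each $q_e$ by $\min\{q_e,|M|+1\}$. An allocation has at most $|M|$ trips, so an edge whose capacity was reduced is never saturated. An equilibrium of the new market is therefore an equilibrium of the old one. Every route list now has at most $|E|(|M|+1)$ entries.

A series-parallel decomposition can be found in linear time \cite{VTL}, and the lists are built along it. The Hungarian method finds the matching and $(u,\pi)$ in polynomially many operations \cite[Chapter 17]{Schrijver}. To evaluate $\phi_u(d)$, sort the agents by $\alpha_m-\beta_md-u_m$ in decreasing order and try each initial segment of size at most $A$. The proof of Lemma~\ref{lem:network} needs at most $K+1$ such evaluations and at most $K+1$ passes through the decomposition. The payments are given in Appendix~\ref{app:test}.
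\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vcg}]
By Proposition~\ref{prop:test}, every equilibrium allocation maximizes welfare. Let $\nu(N)$ be the maximum weight of a matching of the agents in $N$ to the seats on the route list. The proof of Theorem~\ref{thm:main} forces equality throughout \eqref{eq:chain}, so $\nu(M)=W(M)$. The seats do not depend on which agents are present, so likewise $\nu(N)=W(N)$ for every $N\subseteq M$.

Demange \cite{Demange} and Leonard \cite{Leonard} proved that $(u,\pi)$ in Lemma~\ref{lem:eg} can be chosen with $u_m=\nu(M)-\nu(M\setminus\{m\})$ for all $m$ simultaneously. With this choice, our construction gives an equilibrium with utility vector $u^\dagger$.

Now consider any equilibrium, with utilities $u$ and prices $\tau$. Proposition~\ref{prop:test} gives
\[
W(M)=u(M)+q\cdot\tau,\qquad W(M\setminus\{m\})\le u(M\setminus\{m\})+q\cdot\tau,
\]
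where the inequality comes from the market without $m$. Subtracting gives $u_m\le u_m^\dagger$. Hence $q\cdot\tau=W(M)-u(M)\ge W(M)-u^\dagger(M)=q\cdot\tau^\dagger$.
\end{proof}

\end{document}
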